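\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\F{\mathcal{F}}
\def\B{\mathcal{B}}
\def\cP{\mathcal{P}}
\def\cK{\mathcal{K}}
\def\dd{\mathrm{d}}
\def\one{\mathbf{1}}
\def\uN{^{\scriptscriptstyle(N)}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Brownian bees in a general fitness landscape:\\ hydrodynamic limit and failure of the selection principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
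\maketitle

\begin{abstract}
Consider $N$ Brownian particles in $\R^d$ which branch at rate one, the particle of lowest fitness being removed at each branching. When the fitness is $-\|x\|$, it is known that the system converges as $N\to\infty$ to a free boundary problem, and that its equilibrium converges to the steady state of that problem (the \emph{selection principle}). We prove that the free boundary problem is well posed, and is the hydrodynamic limit, for a general fitness function with no symmetry. We then show that the selection principle is false in this generality. In every dimension $d\ge2$ there is a smooth single-peaked fitness, strictly concave if $d$ is large, for which the steady state is unique and yet the swarm in equilibrium is exponentially unlikely to be near it. For an open set of initial conditions the free boundary oscillates forever. For single-peaked fitness the principle does hold when $d=1$, and more generally when the steady state is supported on a ball.
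\end{abstract}

\section{Introduction and main results}

Fix a continuous function $\F:\R^d\to\R$, the \emph{fitness}. The $N$-particle branching Brownian motion ($N$-BBM) with fitness $\F$ is defined as follows. There are $N$ particles, moving as independent Brownian motions with generator $\Delta$. Each one splits in two at rate one. At each branching time, the particle at which $\F$ is smallest is removed and the new particle inherits its label. We write $X\uN(t)\in(\R^d)^N$ for the vector of positions and
\[
\mu\uN_t=\frac1N\sum_{k=1}^N\delta_{X\uN_k(t)}
\]
for the empirical measure. It belongs to the space $\cP$ of probability measures on $\R^d$, which carries the weak topology.

The choice $\F(x)=-\|x\|$ gives the \emph{Brownian bees} of Berestycki, Brunet, Nolen and Penington \cite{BBNP21,BBNP22}. They proved that $\mu\uN_t$ converges to the solution of a free boundary problem, and that the limits $N\to\infty$ and $t\to\infty$ commute. The second statement is called the selection principle, and is expected to hold widely (see \cite[Section 1.1]{BBNP22}). Their proofs use spherical symmetry to reduce to a one-dimensional problem with a comparison principle. The extension to other fitness functions is raised in \cite{BBNP21}, where the limit is predicted to solve
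\begin{equation}\label{fbp}
\begin{cases}
\partial_tu=\Delta u+u&\text{where }\F(x)>\ell_t,\\
u(x,t)=0&\text{where }\F(x)\le\ell_t,\\
\int_{\R^d}u(x,t)\,\dd x=1&\text{for }t>0,
\end{cases}
\end{equation}
with unknown $u$ and $\ell$. We prove this prediction, and show that the selection principle does not extend.

We interpret \eqref{fbp} in the weak sense introduced in one dimension by Atar \cite{Ata25}, with a measure $\beta_t$ recording where mass is removed. We write $\mu(f)=\int f\,\dd\mu$.

\begin{defn}\label{def:sol}
A continuous path $(u_t)_{t\ge0}$ in $\cP$, with \emph{level} $\ell_t=\inf\{\F(x):x\in\supp u_t\}$, is a \emph{solution} of \eqref{fbp} if there is a measurable family $\beta_t\in\cP$ such that $\beta_t(\{\F>\ell_t\})=0$ for a.e.\ $t$ and
\begin{equation}\label{weak}
u_t(f)=u_0(f)+\int_0^t\big(u_s(\Delta f+f)-\beta_s(f)\big)\dd s\qquad\text{for all }t\ge0,\ f\in C^2_c(\R^d).
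\end{equation}
\end{defn}

Call a point $x$ \emph{regular} if, for some $c>0$, the set $\{y:\F(y)\le\F(x)-c\|y-x\|^2\}$ has positive lower Lebesgue density at $x$. Call $\F$ \emph{admissible} if its level sets are Lebesgue-null and
\begin{itemize}
\item when $d\ge2$, the points which are neither regular nor global maxima form a polar set;
\item when $d=1$, each level set contains at most one local minimum.
\end{itemize}
Every concave function whose set of maximisers is null is admissible. For $d\ge2$, so is every $C^1$ function with countably many critical points.

\begin{thm}\label{thm:hydro}
Let $\F$ be admissible and $\mu_0\in\cP$.
\begin{enumerate}
\item[(i)] There is a unique solution $u_t=S_t\mu_0$ with $u_0=\mu_0$. In total variation norm,
\begin{equation}\label{lip}
\|S_t\mu-S_t\nu\|_1\le e^t\|\mu-\nu\|_1\qquad(\mu,\nu\in\cP).
\end{equation}
The solution has a density $u(x,t)$ which satisfies $\partial_tu=\Delta u+u$ classically in the open set $\{t>0,\ \F(x)>\ell_t\}$. For a.e.\ $t$, $u(\cdot,t)$ tends to zero at each regular point of $\{\F\le\ell_t\}$.
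\item[(ii)] Suppose that the initial configurations are deterministic and $\mu\uN_0\to\mu_0$. For $T,\epsilon>0$ and $f$ bounded and continuous, there is $c>0$ such that for large $N$,
\[
\P\Big(\sup_{t\le T}\big|\mu\uN_t(f)-u_t(f)\big|\ge\epsilon\Big)\le e^{-cN}.
\]
\end{enumerate}
\end{thm}

By conditioning and Borel--Cantelli, $\mu\uN_t\to u_t$ almost surely when the initial positions are i.i.d.\ with law $\mu_0$.

We turn to large times. Call $\F$ \emph{single-peaked} if it is admissible, is strictly decreasing along every ray from the origin, depends only on $\|x\|$ outside some ball, and tends to $-\infty$. The principal Dirichlet eigenvalue of $-\Delta$ in the star-shaped set $\{\F>\ell\}$ then increases continuously and strictly from $0$ to $\infty$ with $\ell$. Let $\ell_\infty$ be the level at which it equals $1$, and let
\begin{equation}\label{DU}
D=\{\F>\ell_\infty\},\qquad U\in H^1_0(D),\quad-\Delta U=U>0\text{ in }D,\quad\int_DU=1 .
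\end{equation}
Extended by zero, $U$ is a steady state of \eqref{fbp}. We identify measures with their densities.

\begin{thm}\label{thm:inv}
Let $\F$ be single-peaked. For large $N$, the $N$-BBM has a unique invariant probability measure $\pi\uN$, and converges to it in total variation from every initial configuration. Let $\Pi\uN$ be the law of the empirical measure under $\pi\uN$. The sequence $(\Pi\uN)$ is relatively compact among probability measures on $\cP$, and its limit points are invariant under $(S_t)$.
\end{thm}

The selection principle is the statement that $\Pi\uN\to\delta_U$. It holds if the one superlevel set $D$ is round, whatever the shape of the others.

\begin{thm}\label{thm:ball}
Let $\F$ be single-peaked and suppose that $D$ is a ball, as it always is when $d=1$. Then $S_t\mu\to U$ in $L^1$ for every $\mu\in\cP$, and $\Pi\uN\to\delta_U$.
\end{thm}

Our main result is that both conclusions can fail in every other dimension.

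\begin{thm}\label{thm:fail}
For every $d\ge2$ there is a single-peaked $\F\in C^\infty(\R^d)$, with no critical point other than the origin, such that the following hold.
\begin{enumerate}
\item[(i)] $U$ is the only steady state of \eqref{fbp}.
\item[(ii)] For all $\mu$ in a non-empty open subset of $\cP$, $S_t\mu$ has no limit as $t\to\infty$, and $\ell_t-\ell_\infty$ takes both signs at arbitrarily large times.
\item[(iii)] There are a neighbourhood $\mathcal N$ of $U$ in $\cP$ and $c>0$ such that $\Pi\uN(\mathcal N)\le e^{-cN}$ for large $N$. No subsequence of $(\Pi\uN)$ converges to a point mass.
\end{enumerate}
If $d$ is sufficiently large, $\F$ can be chosen with negative definite Hessian everywhere.
\end{thm}

Thus even under a concave fitness, the swarm in equilibrium may obey no law of large numbers. We do not identify the limit points of $\Pi\uN$ in these examples, and we do not know whether a concave example exists in the plane.

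\subsection{Related works}

Branching systems of fixed size with selection go back to Brunet, Derrida, Mueller and Munier \cite{BDMM07}. The model with a fitness function on $\R^d$ is due to N.~Berestycki and Zhao \cite{BZ18}. For $d=1$ and $\F(x)=x$, the hydrodynamic limit was obtained in \cite{DFPS19}, the free boundary problem was solved in \cite{BBP19}, and the selection principle was proved by J.~Berestycki and Tough \cite{BT24}. Beckman \cite{Bec19} obtained the hydrodynamic limit for $\F(x)=-|x|$. More general one-dimensional motions are treated by B\'erard and Fr\'enais \cite{BF23} and by Atar \cite{Ata25}. These works, like \cite{BBNP21,BBNP22}, use a stochastic order preserved by the dynamics. Here the fitness of a Brownian particle need not be Markovian, and that order is lost.

Hydrodynamic limits in higher dimension without symmetry are known for two other models: motionless particles with non-local branching and a general fitness \cite{Ata26}, and random walks removed from the most crowded sites \cite{AMW26}. We take from \cite{Ata25} the weak formulation and the strategy of compactness plus uniqueness. Our uniqueness proof is different, and rests on Kato's inequality \cite{Kat72}.

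Theorem~\ref{thm:ball} uses the classical symmetrisation method for parabolic equations \cite{Ban80}. Oscillations in other mean-field limits go back at least to Scheutzow \cite{Sch85}. Our linearised problem resembles the eigenvalue problem for diffusions with jumps from the boundary \cite{BP07}, in which a drift is known to produce slowly decaying non-real modes \cite{KW11}. The comparison of entrance and exit costs in Section~\ref{sec:costs} follows the idea of Freidlin and Wentzell \cite{FW12}.

\subsection{The linearised problem and outline of the article}

The level $\ell_t$ is a feedback control which keeps the mass equal to one. It acts most strongly where the level sets of $\F$ are far apart. If moving the boundary there has a small immediate effect on the total mass and a large delayed effect, the control overshoots.

Formally, a small perturbation $w=u-U$ solves
\begin{equation}\label{lin}
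\partial_tw=\Delta w+w\text{ in }D,\qquad w=h(t)g\text{ on }\partial D,\qquad\int_Dw=0,
\end{equation}
where the scalar $h(t)$ is unknown and $g=\|\nabla U\|/\|\nabla\F\|$. By choosing $\F$ we can make $g$ any smooth positive function. For a bounded connected open set $D$ with principal eigenvalue $\lambda_1$, and a real $g\in C^\infty(\R^d)$, define
\begin{equation}\label{Kdef}
K_g(s)=\int_Dw_s,\qquad\text{where}\quad\Delta w_s+\lambda_1w_s=sw_s,\quad w_s-g\in H^1_0(D).
\end{equation}
This is meromorphic in $s$, with poles only in $(-\infty,0]$. When $\lambda_1=1$, its zeros give solutions $e^{st}w_s$ of \eqref{lin}. Write $\mathbb H=\{\re s\ge0\}\setminus\{0\}$.

\begin{prop}\label{prop:hopf}
For every $d\ge2$ there exist a domain $D=\{r\sigma:\sigma\in\mathbb S^{d-1},\,0\le r<R(\sigma)\}$ with $R$ smooth and positive and $\lambda_1=1$, a smooth family $(g_\theta)_{\theta\in[-1,1]}$ of smooth functions positive on $\overline D$, and a continuous function $s(\theta)$ with $\im s(\theta)>0$, such that
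\begin{itemize}
\item $s(\theta)$ is a simple zero of $K_{g_\theta}$, and $K_{g_\theta}$ has no zero in $\mathbb H\setminus\{s(\theta),\overline{s(\theta)}\}$;
\item $\re s(-1)<0<\re s(1)$.
\end{itemize}
For large $d$, $D$ can be taken convex with positive principal curvatures.
\end{prop}

We shall choose $\F$ so that tiny perturbations of $U$ see the unstable function $g_1$ and larger ones see the stable function $g_{-1}$. The solution is then trapped at an intermediate distance from $U$.

Section~\ref{sec:known} recalls the results of \cite{BBNP22} that we use, and Section~\ref{sec:not} fixes notation. Theorem~\ref{thm:hydro} is proved in Section~\ref{sec:hydro}, and Theorems~\ref{thm:inv} and~\ref{thm:ball} in Section~\ref{sec:inv}. We prove Proposition~\ref{prop:hopf} in Section~\ref{sec:spec} and Theorem~\ref{thm:fail} in Section~\ref{sec:fail}.

\section{Results from \texorpdfstring{\cite{BBNP22}}{[BBNP22]}}\label{sec:known}

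Let $\B(r)$ be the open ball of radius $r$ about the origin and let $P_t=e^{t\Delta}$. Let $G_\delta$ be the order-preserving integral operator of \cite[Section 2]{BBNP22}. For $\nu\in\cP$, it sends $r\mapsto\nu(\B(r))$ to $r\mapsto(P_\delta\nu)(\B(r))$. Let $R_\infty$ be the radius of the ball with principal eigenvalue $1$.

\begin{prop}[{\cite[Lemma 2.2, Proposition 2.4]{BBNP22}}, proved in \cite{BBNP21}]\label{prop:B1}
Apply the map $f\mapsto\min(1,e^{t/k}G_{t/k}f)$ $k$ times to the constant function $1$. As $k\to\infty$ the result converges uniformly to a function $v(\cdot,t)$. As $t\to\infty$, $v(\cdot,t)$ converges uniformly to a function $V$ with $V(r)<1$ for $r<R_\infty$.
\end{prop}

\begin{prop}[{from \cite[Propositions 1.5, 2.5 and 6.1]{BBNP22}}]\label{prop:B2}
There are $t_0>1$, $c_0\in(0,\frac12)$ and $C$ with the following property. Let $\Gamma(m)$ be the set of configurations with at least $c_0N$ particles in $\B(m)$. For $N$ large, $m\ge2$ and $j>0$, the Brownian bees process $Y$ started in $\Gamma(m)$ satisfies
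\[
\P\big(Y(t_0)\notin\Gamma(m-1)\big)\le C/N,\qquad\P\big(Y(t_0)\notin\Gamma(m+j)\big)\le CNe^{-j^2/C}.
\]
\end{prop}

\section{Notation}\label{sec:not}

We write $\|\cdot\|_1$ for the $L^1$ and total variation norms, $B$ for Brownian motion with generator $\Delta$, and $P^D_t$ for the heat semigroup killed outside $D$. Functions in $L^p(D)$ are extended by zero, and $L^p_0(D)$ is the subspace with integral zero. Constants $c,C$ may change from line to line.

Let $\overline\cP$ be the compact space of sub-probability measures on $\R^d$ with the vague topology, metrised by $\mathbf d$. It contains $\cP$, with its weak topology, as a dense subspace. We identify $\overline\cP$ with the probability measures on $\R^d\cup\{\infty\}$.

As in \cite[Section 3]{BBNP22}, we view the $N$-BBM as a subset of a branching Brownian motion without selection, in which removed particles continue to move and branch.

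\section{Proof of Theorem~\ref{thm:hydro}: the hydrodynamic limit}\label{sec:hydro}

In this section $\F$ is admissible.

\subsection{Properties of solutions}

Equation \eqref{weak} extends to $f\in C^2_b$ and gives Duhamel's formula
\begin{equation}\label{duh}
u_t=e^tP_tu_0-\int_0^te^{t-r}P_{t-r}\beta_r\,\dd r .
\end{equation}
For $t>0$, let $u(x,t)$ be the value at $x$ of the right-hand side. It is the decreasing limit of $e^\epsilon P_\epsilon u_{t-\epsilon}(x)$ as $\epsilon\searrow0$. Hence $u$ is upper semicontinuous in $(x,t)$, and $0\le u\le e^t(4\pi t)^{-d/2}$. By \eqref{duh}, $t\mapsto u_t$ is continuous in $L^1$ for $t>0$, and
\begin{equation}\label{bv}
\|\nabla u_t\|_1\le Ce^t(t^{-1/2}+t^{1/2}).
\end{equation}
If $d=1$ then $u$ is continuous, because the supremum of the heat kernel is locally integrable in time.

For each $q$, the set $\{t:\ell_t<q\}=\{t:u_t(\{\F<q\})>0\}$ is open. So $\{(x,t):t>0,\ \F(x)>\ell_t\}$ is open. It is not charged by $\beta_t(\dd x)\dd t$, so $u$ is a smooth solution of $\partial_tu=\Delta u+u$ there.

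\begin{lem}\label{lem:bdry}
Let $u$ be a solution and, if $d\ge2$, let $Z$ be a Borel polar set. For a.e.\ $t$:
\begin{enumerate}
\item[(a)] $\beta_t$ is carried by $\{\F=\ell_t\}$, and $\beta_t(Z)=0$;
\item[(b)] $u(x,t)=0$ at every regular point $x$ with $\F(x)\le\ell_t$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) For $0\le f\in C^2_c$, the Lipschitz function $t\mapsto u_t(f)$ has zero derivative a.e.\ on its zero set. By \eqref{weak}, $\beta_t(f)=0$ for a.e.\ $t$ such that $\supp f\subset\{\F<\ell_t\}$. Countably many $f$ give the first claim.

For $0<s<t$, let $\bar u=\int_s^tu_r\,\dd r$ and $\bar\beta=\int_s^t\beta_r\,\dd r$. Then
\[
(1-\Delta)^{-1}\bar\beta=-\bar u+(1-\Delta)^{-1}(2\bar u+u_s-u_t)
\]
is bounded. A measure with bounded potential does not charge polar sets.

(b) Suppose that $x$ is regular, $\F(x)\le\ell_t$ and $u(x,t)=\alpha>0$. The functions $y\mapsto u(x+\sqrt\epsilon\,y,t-\epsilon)$ are uniformly bounded as $\epsilon\to0$. Their pointwise upper limit is at most $\alpha$, and their Gaussian averages $P_\epsilon u_{t-\epsilon}(x)$ tend to $\alpha$. They therefore converge to $\alpha$ in $L^1_{\rm loc}$.

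By regularity there is $c'>0$ such that, for small $r$, we have $\F\le\F(x)-c'r^2$ on a fraction at least $c'$ of $x+\B(r)$. Take $r=M\sqrt\epsilon$ with $M$ fixed. For small $\epsilon$, $u_{t-\epsilon}$ charges this set, so $\ell_{t-\epsilon}\le\ell_t-c'M^2\epsilon$. Since $M$ is arbitrary, the finite function $t\mapsto e^{\ell_t}$ has left derivative $+\infty$ at $t$. For any finite function, the set of such $t$ is null \cite[Chapter IX, (4.4)]{Sak37}.
\end{proof}

\subsection{Comparison of two solutions}

Let $w=u-\tilde u$ be the difference of two solutions. When $u$ has the higher level, $\tilde u$ loses mass only where $u=0$, so $w^+$ is a subsolution. When $\tilde u$ has the higher level, $w^-$ is a subsolution. Since $\int w^+=\int w^-$, either fact controls $\|w\|_1$. We need a weighted version of this argument.

\begin{prop}\label{prop:kato}
Let $u,\tilde u$ be solutions, with levels $\ell,\tilde\ell$ and removal measures $\beta,\tilde\beta$. Let $0\le\psi\in C^2_b$ be such that, for a.e.\ $t$,
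\begin{equation}\label{psi}
\ell_t\ge\tilde\ell_t\ \Rightarrow\ \beta_t(\psi)\le\tilde\beta_t(\psi),\qquad\quad\ell_t\le\tilde\ell_t\ \Rightarrow\ \beta_t(\psi)\ge\tilde\beta_t(\psi).
\end{equation}
Then $w=u-\tilde u$ satisfies
\begin{equation}\label{kato}
|w_t|(\psi)\le|w_0|(\psi)+\int_0^t|w_s|(\Delta\psi+\psi)\,\dd s .
\end{equation}
Suppose in addition that $\F$ is smooth, with no critical point except its maximum. Then $\tilde u$ may instead be a bounded continuous density which satisfies Definition~\ref{def:sol} with an extra term $\int_0^t\mathsf e_s(f)\,\dd s$ in \eqref{weak}, for signed measures $\mathsf e_s$. In that case \eqref{kato} holds with $3\|\psi\|_\infty\int_0^t\|\mathsf e_s\|_1\dd s$ added on the right.
\end{prop}

\begin{proof}
We treat both statements together, and assume $\|\psi\|_\infty=1$. Let $w^\epsilon_t=P_\epsilon w_t$, with $\epsilon\to0$ along a sequence. For $\kappa>0$, let $\Phi$ be smooth and convex, with $\Phi=0$ on $(-\infty,\kappa]$ and $\Phi'=1$ on $[2\kappa,\infty)$. We have $\Phi'(w^\epsilon)\Delta w^\epsilon\le\Delta\Phi(w^\epsilon)$. Dropping the term in $\beta$, which has a favourable sign, we get
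\begin{equation}\label{moll}
\frac{\dd}{\dd t}\int\Phi(w^\epsilon_t)\psi\le\int\Phi(w_t^\epsilon)\Delta\psi+\int(w_t^\epsilon)^+\psi+\|\mathsf e_t\|_1+\tilde\beta_t\big(P_\epsilon\one_{\{w_t^\epsilon>\kappa\}}\big).
\end{equation}
The last term is at most $1$. Let $E^+$ be the set of times at which it tends to $0$ for every $\kappa$. Define $E^-$ in the same way with $-w$ and $\beta$. Set
\[
J^\pm(t)=w^\pm_t(\psi)-\int_0^tw_s^\pm(\Delta\psi+\psi)\,\dd s .
\]
Integrate \eqref{moll}, and let $\epsilon\to0$ and then $\kappa\to0$. This and the symmetric computation give, as measures on $(0,\infty)$,
\[
\dd J^\pm\le\big(\one_{\{t\notin E^\pm\}}+\|\mathsf e_t\|_1\big)\dd t .
\]
By \eqref{weak}, $\dd J^+-\dd J^-=(\tilde\beta_t-\beta_t-\mathsf e_t)(\psi)\,\dd t$. So for both choices of sign,
\begin{equation}\label{both}
\dd(J^++J^-)\le\Big(2\cdot\one_{\{t\notin E^\pm\}}\pm(\beta_t-\tilde\beta_t)(\psi)+3\|\mathsf e_t\|_1\Big)\dd t .
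\end{equation}
The same inequality then holds with the minimum of the two densities. We show that this minimum is at most $3\|\mathsf e_t\|_1$ for a.e.\ $t$.

If $\limsup_{y\to x}w(y,t)\le0$, then $w^\epsilon_t\le\kappa$ on a fixed neighbourhood of $x$ for small $\epsilon$, and so $P_\epsilon\one_{\{w_t^\epsilon>\kappa\}}(x)\to0$. Hence $t\in E^+$ whenever this upper limit is non-positive for $\tilde\beta_t$-a.e.\ $x$. The symmetric criterion holds for $E^-$.

Suppose that $d\ge2$, or that we are in the setting of the second statement. Since level sets are null, $\tilde\ell_t<\sup\F$. By admissibility and Lemma~\ref{lem:bdry}(a), $\tilde\beta_t$ is carried by the regular points of $\{\F\le\tilde\ell_t\}$. If $\ell_t\ge\tilde\ell_t$, then $u(\cdot,t)$ tends to zero at these points, by Lemma~\ref{lem:bdry}(b) and upper semicontinuity. Thus $t\in E^+$, and we take the sign $+$ in \eqref{both} and use \eqref{psi}. The case $\ell_t\le\tilde\ell_t$ is symmetric. (For the second statement, $\tilde u$ vanishes on $\{\F\le\tilde\ell_t\}$ by continuity.)

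If $d=1$, the densities are continuous, and the same conclusion is immediate when $\ell_t\ne\tilde\ell_t$. When $\ell_t=\tilde\ell_t$, $w_t$ vanishes on the closure of $\{\F<\ell_t\}$. This closure omits at most one point of $\{\F\le\ell_t\}$. According to the sign of $w_t$ at that point, $t\in E^+$ or $t\in E^-$. Also $\beta_t(\psi)=\tilde\beta_t(\psi)$ by \eqref{psi}.

Finally, \eqref{duh} gives $\|w_s-P_sw_0\|_1\to0$ as $s\to0$. Hence $\limsup_{s\to0}|w_s|(\psi)\le|w_0|(\psi)$, and \eqref{kato} follows.
\end{proof}

Taking $\psi=1$ and applying Gr\"onwall's lemma proves uniqueness and \eqref{lip}.

\subsection{Convergence of approximate solutions}

Let $f_1=1$, and let $(f_j)_{j\ge2}$ be dense in $C^2_c$ for the $C^2$ norm. Let
\[
\Xi(x,y)=(\arctan\F(x)-\arctan\F(y))^+ .
\]
Call a c\`adl\`ag path $(\mu_t)_{t\le T}$ in $\cP$ a \emph{$k$-approximate solution} if there is a finite measure $\beta$ on $\R^d\times(0,T]$ such that
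\begin{gather}
\iint\Xi(x,y)\,\mu_t(\dd y)\,\beta(\dd x,\dd t)=0,\label{ord}\\
\Big|\mu_t(f_j)-\mu_0(f_j)-\int_0^t\mu_s(\Delta f_j+f_j)\,\dd s+\beta(f_j\one_{(0,t]})\Big|\le\frac1k\qquad(t\le T,\ j\le k).\label{app}
\end{gather}
For the $N$-BBM, let $\beta$ put mass $1/N$ at the place and time of each removal. Then \eqref{ord} holds. The expression inside the modulus in \eqref{app} is a martingale with jumps at most $C_j/N$ and predictable quadratic variation at most $C_jT/N$. By Bernstein's inequality for martingales there is $c_k>0$ such that, for large $N$ and every initial configuration,
\begin{equation}\label{bern}
\P\big(\mu\uN\text{ is not a $k$-approximate solution on }[0,T]\big)\le e^{-c_kN}.
\end{equation}

When $\F\to-\infty$ at infinity, we extend $S_t$ to $\overline\cP$ as follows. If $\mu$ has mass $m<1$, set $S_t\mu=e^tP_t\mu$ until the time $\log(1/m)$ at which the mass reaches one. After that, continue with the solution of \eqref{fbp}.

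\begin{lem}\label{lem:stab}
Let $\mu^n$ be $k_n$-approximate solutions with $k_n\to\infty$ and $\mu_0^n\to\mu_0\in\cP$. Then a solution starting from $\mu_0$ exists on $[0,T]$, and $\sup_{t\le T}\mathbf d(\mu^n_t,S_t\mu_0)\to0$. If $\F\to-\infty$, the convergence holds for any limit $\mu_0\in\overline\cP$.
\end{lem}

\begin{proof}
By \eqref{app} with $j=1$, $\beta^n(\R^d\times(0,t])\to t$ uniformly. Hence $|\mu^n_t(f_j)-\mu^n_s(f_j)|\le C_j|t-s|+o(1)$. Along a subsequence, $\mu^n$ converges uniformly to a continuous path $\mu$ in $\overline\cP$, and $\beta^n\to\beta_t(\dd x)\dd t$, where the $\beta_t$ are probability measures on $\R^d\cup\{\infty\}$. The limit satisfies \eqref{weak}. Letting $f$ increase to $1$ there, we find
\[
\mu_t(\{\infty\})=\mu_0(\{\infty\})+\int_0^t\big(\mu_s(\{\infty\})-\beta_s(\{\infty\})\big)\dd s .
\]
If $\mu_0\in\cP$, this forces $\mu_t\in\cP$ for all $t$ and $\beta_t\in\cP$ for a.e.\ $t$.

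Testing on product functions shows that $\mu^n_t(\dd y)\beta^n(\dd x,\dd t)\to\mu_t(\dd y)\beta_t(\dd x)\dd t$ weakly. So \eqref{ord} passes to the limit, and says that $\beta_t(\{\F>\ell_t\})=0$ for a.e.\ $t$. Thus $\mu$ is a solution. By uniqueness the whole sequence converges.

If $\F\to-\infty$, then $\Xi$ extends continuously to $\R^d\cup\{\infty\}$, and \eqref{ord} passes to the limit for any $\mu_0$. It forces $\beta_t=\delta_\infty$ while $\mu_t(\{\infty\})>0$. Hence $\mu_t=e^tP_t\mu_0$ until the mass reaches one. The previous argument applies from then on.
\end{proof}

By \eqref{bern}, approximate solutions exist. The lemma therefore gives existence, which completes Theorem~\ref{thm:hydro}(i). In the setting of (ii), the lemma shows by contradiction that for some $k$ and all large $N$, every $k$-approximate solution started from $\mu_0\uN$ satisfies $\sup_{t\le T}|\mu_t(f)-u_t(f)|<\epsilon$. Now (ii) follows from \eqref{bern}. \qed

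\begin{prop}\label{prop:unif}
Suppose that $\F\to-\infty$. Each $S_t$ is continuous on $\overline\cP$. For $t\ge2$, it is continuous from $\{\mu:\mu(\R^d)>\frac12\}$ into $\cP\cap L^1$ with the $L^1$ norm. For $t,\epsilon>0$ there is $c>0$ such that, for large $N$ and every initial configuration,
\begin{equation}\label{unif}
\P\big(\mathbf d(\mu\uN_t,S_t\mu\uN_0)\ge\epsilon\big)\le e^{-cN}.
\end{equation}
\end{prop}

\begin{proof}
Apply Lemma~\ref{lem:stab} to exact solutions. Since $\cP$ is dense in $\overline\cP$, this gives continuity. Measures of mass above $\frac12$ are sent into $\cP$ by $S_1$, and \eqref{bv} then upgrades weak convergence to $L^1$ convergence. By compactness of $\overline\cP$ and the lemma, there is $k$ such that every $k$-approximate solution satisfies $\mathbf d(\mu_t,S_t\mu_0)<\epsilon$. Now use \eqref{bern}.
\end{proof}

\section{Proofs of Theorems~\ref{thm:inv} and~\ref{thm:ball}}\label{sec:inv}

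In this section $\F$ is single-peaked. Fix $r_0\ge2$ such that $\F$ is radial outside $\B(r_0)$.

\begin{proof}[Proof of Theorem~\ref{thm:inv}]
In the notation of Proposition~\ref{prop:B2}, let $Q(\mathcal X)=\inf\{m\ge2:\mathcal X\in\Gamma(m)\}$. Start the bees process $Y$ from $\mathcal X$ and write $Q=Q(\mathcal X)$. Then $\P(Q(Y(t_0))>\max(Q-1,2))\le C/N$, and for $j>0$,
\[
\P\big(Q(Y(t_0))>Q+j\big)\le\min\big(C/N,\,CNe^{-j^2/C}\big)\le CN^{-1/3}e^{-j^2/(3C)} .
\]
Hence $\E e^{Q(Y(t_0))}\le\frac12e^Q+e^2$ for large $N$.

While some particle lies outside $\overline{\B(r_0)}$, the least fit particle is the furthest one. So we may take $X\uN=Y$ until the first time $\tau$ at which all particles are in $\overline{\B(r_0)}$. If $Q(X\uN(t_0))>r_0+j$, at least $N/2$ particles lie outside $\B(r_0+j)$. The many-to-one lemma, applied from time $\tau$, gives
\[
\P\big(\tau\le t_0,\ Q(X\uN(t_0))>r_0+j\big)\le2e^{t_0}\,\P_0\Big(\sup_{s\le t_0}\|B_s\|\ge j\Big).
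\]
Therefore, with $C$ independent of $N$ and $\mathcal X$,
\begin{equation}\label{drift}
\E_{\mathcal X}\,e^{Q(X\uN(t_0))}\le\tfrac12e^{Q(\mathcal X)}+C .
\end{equation}

Next fix $N$ and $m\ge r_0$. Let $Q(\mathcal X)<m$, and choose a particle in $\B(m)$. In the process without selection, consider the event that by time $\frac12$ this particle has more than $N$ descendants, and no particle has been further than $1$ from the initial position of its ancestor. Its probability is positive and does not depend on $\mathcal X$.

On this event, one of those descendants is removed from the $N$-BBM by time $\frac12$. At that moment all surviving particles are at least as fit, so they lie in $\B(m+1)$. At time $\frac12$ all particles then lie in $\B(m+3)$. Now forbid branching during $[\frac12,t_0]$. This shows that the law of $X\uN(t_0)$ dominates a positive multiple of Lebesgue measure on $\B(1)^N$, uniformly on $\{Q<m\}$.

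Together with \eqref{drift}, this is the hypothesis of Harris' theorem \cite{HM11}. The chain $X\uN(nt_0)$ thus has a unique invariant law $\pi\uN$, converges to it in total variation, and satisfies $\pi\uN(e^Q)\le2C$. By uniqueness, $\pi\uN$ is invariant in continuous time. The total variation distance to it is non-increasing in time, so convergence holds in continuous time too.

Let $\Pi$ be a limit point of $\Pi\uN$ as measures on $\overline\cP$. It is invariant under $S_t$ by Proposition~\ref{prop:unif}. The bound on $\pi\uN(e^Q)$ shows that $\Pi$-a.e.\ $\mu$ has mass at least $c_0$. Such measures are sent into $\cP$ by $S_{\log(1/c_0)}$, so $\Pi(\cP)=1$.
\end{proof}

For the rest of the section suppose that $D$ is smooth. Fix $\mu\in\cP$, let $u_t=S_t\mu$, and let $\omega\subset\overline\cP$ be the set of limit points of $u_t$ as $t\to\infty$. It is compact, and $S_t\omega=\omega$. We shall use the inequalities
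\begin{equation}\label{sandwich}
\begin{aligned}
u_t&\ge e^{t-s}P^D_{t-s}u_s&&\text{if }\ell_r\le\ell_\infty\text{ for }r\in(s,t),\\
u_t&\le e^{t-s}P^D_{t-s}u_s&&\text{if }\ell_r\ge\ell_\infty\text{ for }r\in(s,t).
\end{aligned}
\end{equation}
The first is the maximum principle. For the second, note that $u_r$ and $\beta_r$ are carried by $\overline D$, and test the equation against $e^{t-r}P^D_{t-r}f$ with $0\le f\in C_c^\infty(D)$. Also, $u(\cdot,t)>0$ on the connected set $\{\F>\ell_t\}$, by the strong maximum principle.

\begin{lem}\label{lem:omega}
We have $\omega\subset\cP$. If $S_t\nu\ge e^tP^D_t\nu$ for all $\nu\in\omega$ and $t>0$, then $u_t\to U$ in $L^1$. The same conclusion holds if the reverse inequality holds for all such $\nu$ and $t$.
\end{lem}

\begin{proof}
Let $t\ge1$. If $\ell_t\ge\ell_\infty$, then $u_t$ is a uniformly bounded probability density on $D$, so $u_t(U)\ge c>0$. On each interval of the open set $\{t:\ell_t<\ell_\infty\}$, $u_t(U)$ is non-decreasing by \eqref{sandwich}. As $u_1(U)>0$, we get $\inf_{t\ge1}u_t(U)>0$. The elements of $\omega$ therefore have mass bounded below, and $\omega=S_t\omega\subset\cP$ for large $t$.

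Assume the first inequality. Let $\nu^*$ minimise $\nu(U)$ on $\omega$, and let $\alpha=\nu^*(U)/\|U\|_2^2>0$. By the eigenfunction expansion, $e^tP^D_t\nu-\nu(U)U/\|U\|_2^2\to0$ in $L^2$, uniformly in $\nu\in\cP$. Since $\omega=S_t\omega$, every $\nu\in\omega$ satisfies $\nu\ge\alpha U$. By the choice of $\alpha$, $\nu^*=\alpha U$ in $D$.

If the level of $\nu^*$ were below $\ell_\infty$, its density would be continuous and positive on $\overline D$, which is false. So $\nu^*$ is carried by $D$, and $\alpha=1$. Hence $\omega=\{U\}$. The convergence is in $L^1$ by Proposition~\ref{prop:unif}.

Under the reverse inequality, take $\nu^*$ to be a maximiser. Then $\nu\le\alpha U$ for all $\nu\in\omega$, with equality for $\nu^*$. Again $\alpha=1$ and $\omega=\{U\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ball}]
Let $m_t(r)=\sup\{u_t(A):|A|\le|\B(r)|\}$. This is the mass in $\B(r)$ of the symmetric decreasing rearrangement of $u_t$. By \eqref{duh}, $u_{t+\delta}\le e^\delta P_\delta u_t$. Riesz's rearrangement inequality \cite[Theorem 3.7]{LL01} then gives
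\[
m_{t+\delta}\le\min(1,e^\delta G_\delta m_t).
\]
Since $m_1\le1$, Proposition~\ref{prop:B1} yields $m_{1+t}\le v(\cdot,t)\to V$.

The ball $D$ has radius $R_\infty$. It follows that no $\nu\in\omega$ is carried by an open set of volume less than $|D|$. So every $\nu\in\omega$ has level at most $\ell_\infty$. By \eqref{sandwich} and Lemma~\ref{lem:omega}, $S_t\mu\to U$. Thus $\delta_U$ is the only invariant law on $\cP$, and Theorem~\ref{thm:inv} gives $\Pi\uN\to\delta_U$.
\end{proof}

\section{Proof of Proposition~\ref{prop:hopf}: an oscillatory instability}\label{sec:spec}

We first find unstable zeros for two domains with edges. We then use an edge to arrange that a single pair of zeros crosses the imaginary axis. Finally we smooth the domain.

\subsection{Continuity of the zeros}

Let $D$ be a bounded connected open set with orthonormal Dirichlet eigenpairs $(\lambda_j,\phi_j)$. Write $\cK_g(z)=K_g(z+\lambda_1)$, and let $\psi_z\in H^1_0(D)$ solve $(z-\Delta)\psi_z=1$. Solving \eqref{Kdef} gives
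\begin{equation}\label{Kform}
\cK_g(z)=\int_Dg+\int_D\psi_z(\Delta g-zg)=\sum_j\frac{c_j}{z+\lambda_j},\qquad c_j=\langle1,\phi_j\rangle\langle\Delta g+\lambda_jg,\phi_j\rangle,
\end{equation}
where $\sum|c_j|/\lambda_j<\infty$. For $g=1$ all $c_j$ are non-negative and $c_1>0$. Consequently
\begin{equation}\label{K1}
K_1\text{ has no zero in }\mathbb H,\qquad sK_1(s)\text{ is positive and non-decreasing on }(0,\infty).
\end{equation}

The function $\cK_g$ is the Laplace transform of $k_g(t)=\sum_jc_je^{-\lambda_jt}$. Let $\tau$ be the exit time of $B$ from $D$. By Dynkin's formula, $\cK_g(z)=\int_D\E_x[e^{-z\tau}g(B_\tau)]\,\dd x$ for $z\ge0$. By the Markov property and the symmetry of $P_t^D$, it follows that
\[
\int_t^{t+\delta}k_g=\int_DP^D_t1(x)\,\E_x[g(B_\tau);\tau\le\delta]\,\dd x .
\]
So $k_g$ is non-negative and non-increasing when $g\ge0$ on $\overline D$. If $g_{\min}=\min_{\overline D}g>0$, linearity gives
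\begin{equation}\label{kmon}
k_g\ge g_{\min}k_1>0,\qquad-k_g'\ge-g_{\min}k_1'>0 .
\end{equation}
In particular $c_1>0$, and $sK_g(s)$ is holomorphic near $\{\re s\ge0\}$ and positive on $[0,\infty)$.

\begin{lem}\label{lem:zeros}
Let $D_n\subset D$ be connected open sets such that each compact subset of $D$ lies in $D_n$ for large $n$. Let $g_n\to g$ in $C^2(\overline D)$, with $g>0$ on $\overline D$. Write $K^n$ for the function \eqref{Kdef} associated with $(D_n,g_n)$. Then $sK^n(s)\to sK_g(s)$ locally uniformly on some half-plane $\{\re s>-\epsilon\}$. Moreover, for large $n$ the zeros of $K^n$ in $\mathbb H$ lie in a fixed bounded set.
\end{lem}

\begin{proof}
The Dirichlet resolvents of $D_n$ converge in norm on $L^2(D)$ to that of $D$, by the density of $C_c^\infty(D)$ in $H^1_0(D)$ and Rellich's theorem. With \eqref{Kform} this gives the first claim.

For the second we drop the index $n$; constants are uniform in $n$. If $\re z>0$, then
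\[
z\cK_g(z)=\int_0^\infty(1-e^{-zt})(-k_g'(t))\,\dd t
\]
has positive real part. It remains to consider $z=-x+i\xi$ with $0\le x\le\lambda_1$ and $|\xi|\ge1$. Term by term,
\[
z\cK_g(z)=\int_0^1(1-e^{-zt})(-k_g'(t))\,\dd t+\sum_jc_je^{-\lambda_j}\Big(1-\frac{\lambda_je^{-z}}{z+\lambda_j}\Big).
\]
The sum is bounded, by Cauchy--Schwarz. For $t\le1$ we have $\re(1-e^{-zt})\ge1-\cos\xi t-Ct$. Also $\int_0^\infty t(-k_g')\,\dd t=\cK_g(0)\le C$ and $k_1(1)\le C$. By \eqref{kmon}, therefore,
\[
\re\big(z\cK_g(z)\big)\ge g_{\min}\Theta(\xi)-C,
\]
where
\[
\Theta(\xi)=\int_0^\infty(1-\cos\xi t)(-k_1'(t))\,\dd t=\sum_j\frac{\lambda_j\langle1,\phi_j\rangle^2\xi^2}{\xi^2+\lambda_j^2}=\re\big(i\xi\cK_1(i\xi)\big).
\]
This function increases with $|\xi|$, and converges for each $\xi$ as $n\to\infty$. For the limit domain it tends to infinity, because $1\notin H^1_0(D)$. So there are no zeros when $|\xi|$ and $n$ are large.
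\end{proof}

\subsection{Two unstable domains}

Call $D$ \emph{unstable} if $K_g$ has a zero with $\re s>0$ for some smooth $g$ which is positive on $\overline D$. This can be tested on the real axis.

\begin{lem}\label{lem:crit}
Suppose that for some smooth $g$ with $g\ge0$ on $\overline D$, and some $\lambda\le\lambda_1$, the function $s^3\cK_g(s-\lambda)$ fails to be non-decreasing on $(0,\infty)$. Then $D$ is unstable.
\end{lem}

\begin{proof}
Suppose not. Then $K_g+aK_1$ has no zero in $\{\re s>0\}$ for any $a>0$, so $f=K_g/K_1$ omits $(-\infty,0)$ there. Either $f$ is constant, or it omits $0$ as well and $\re\sqrt f$ is a positive harmonic function. By Harnack's inequality in the half-plane, $s\sqrt{f(s)}$ is non-decreasing for $s>0$. By \eqref{K1}, so is $s^3K_g(s)$.

Thus $(z+\lambda_1)^3\cK_g(z)$ is non-decreasing for $z>-\lambda$. Multiplying by the non-decreasing factor $(z+\lambda)^3/(z+\lambda_1)^3$ gives a contradiction.
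\end{proof}

If $\supp g$ meets $\partial D$ only in the interior of a flat face, then \eqref{Kform} and Green's formula give
\begin{equation}\label{green}
\cK_g(z)=\int_{\partial D}g\,\partial_{\mathbf n}\psi_z\,\dd S,\qquad\mathbf n\text{ the inward normal}.
\end{equation}

\begin{lem}\label{lem:cube}
The cube $(0,\pi)^d$ is unstable for large $d$.
\end{lem}

\begin{proof}
Here $\lambda_1=d$ and $\psi_z=\int_0^\infty e^{-zt}P^D_t1\,\dd t$. Separating variables, at the centre of a face we have
\[
\partial_{\mathbf n}\psi_{s-d}=\Big(\frac4\pi\Big)^dA_d(s),\qquad A_d(s)=\int_0^\infty e^{-st}q(t)p(t)^{d-1}\dd t,
\]
where
\[
q(t)=\sum_{j\text{ odd}}e^{-(j^2-1)t},\qquad p(t)=1-\tfrac13e^{-8t}+\tfrac15e^{-24t}-\cdots .
\]
Now $0<p(t)\le1-\frac2{15}e^{-8t}$, and $p(t)\to1$ as $t\to\infty$. So the probability measures proportional to $e^{-t}q(t)p(t)^{d-1}\dd t$ escape to infinity as $d\to\infty$. Hence $A_d(2)/A_d(1)\to0$, and $8A_d(2)<A_d(1)$ for large $d$. Apply \eqref{green} and Lemma~\ref{lem:crit}, with $g$ concentrated near the centre of the face.
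\end{proof}

Say that $D$ has a \emph{right edge} if near some boundary point, in suitable orthonormal coordinates centred there, it coincides with $\{x_1>0,\ x_2>0\}$.

\begin{lem}\label{lem:strip}
For every $d\ge2$ there is an unstable domain which has a right edge and is star-shaped with respect to every point of some ball.
\end{lem}

\begin{proof}
\emph{Step 1: a one-dimensional operator.} Given a smooth positive function $m$ on $[0,1]$, change variables by $x(r)=\int_0^rm^{1/2}$, and let $L=x(1)$. On $[0,L]$ put $\phi=m^{1/4}$ and $W=\phi_{xx}/\phi$. Let $H=-\partial_x^2+W$, with Dirichlet conditions. Then $H(\phi f)=-\phi^{-3}f_{rr}$. So $H$ is positive definite, and $\Psi_s=(s+H)^{-1}1$ equals $\phi f_s$, where
\[
-\partial_r^2f_s+smf_s=m^{3/4},\qquad f_s(0)=f_s(1)=0 .
\]
Choose a sequence of functions $m$ which equal $1$ on $[\frac12,1]$, and which on $[0,\frac12]$ are nearly zero except for many evenly spaced thin spikes. We can do this so that $m\to1$ and $m^{3/4}\to\one_{[1/2,1]}$ weakly as measures.

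The functions $f_s$ are bounded in $H^1_0$, and converge uniformly to the solution of $-f''+sf=\one_{[1/2,1]}$. This limit satisfies
\[
0<f(\tfrac14)=\frac{f(\frac12)}{2\cosh(\sqrt s/4)}\le s^{-1}e^{-\sqrt s/4}.
\]
We may therefore fix $0<s_1<s_2$, then $m$, and then a smooth $G\ge0$ concentrated near $x(\frac14)$, such that
\begin{equation}\label{oneD}
s_2^3\int_0^LG\Psi_{s_2}<s_1^3\int_0^LG\Psi_{s_1}.
\end{equation}

\emph{Step 2: a thin strip.} We realise $H$ by the usual reduction for thin domains (cf.\ \cite{FS09}). Let $\lambda=\pi^2/\epsilon^2$ and $\rho=(1+W/\lambda)^{-1/2}$, and set
\[
D_\epsilon=\{(x,y):0<x<L,\ 0<y<\epsilon\rho(x)\}.
\]
Note that $\rho=1+O(\epsilon^2)$ in $C^1$. In the variable $Y=y/(\epsilon\rho)\in(0,1)$, the form $\epsilon^{-1}\int(\|\nabla f\|^2-\lambda f^2)$ becomes
\[
\iint\Big[\Big(f_x-\frac{\rho'}\rho Yf_Y\Big)^2+\frac{f_Y^2-\pi^2f^2}{\epsilon^2\rho^2}+Wf^2\Big]\rho\,\dd x\,\dd Y .
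\]
The middle term has non-negative integral in $Y$. If this form and the $L^2$ norm stay bounded along a sequence as $\epsilon\to0$, then the sequence is bounded in $H^1_0$. Its limit points have the form $\varphi(x)\sin\pi Y$, and the lower limit of the form is at least $\frac12\int(\varphi'^2+W\varphi^2)$. The fixed function $\varphi(x)\sin\pi Y$ attains this value in the limit.

Minimisers therefore converge. In particular, $\lambda_1(D_\epsilon)-\lambda\to\inf\operatorname{spec}H>0$. Also, for $s>0$, $\psi_{s-\lambda}\to\frac4\pi\Psi_s(x)\sin\pi Y$ in $L^2(\dd x\,\dd Y)$. By \eqref{Kform} with $g=G(x)$,
\[
\frac{\cK_G(s-\lambda)}{\epsilon\lambda}\longrightarrow\frac8{\pi^2}\int_0^LG\Psi_s .
\]
By \eqref{oneD}, the hypothesis of Lemma~\ref{lem:crit} holds for small $\epsilon$.

The strip has a right edge at $(0,0)$. Its height is of order $\epsilon$ and its upper side has slope $O(\epsilon^3)$. So it is star-shaped with respect to all points near $(L/2,\epsilon/2)$.

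\emph{Step 3: higher dimensions.} Take $D_\epsilon\times(0,\pi)^{d-2}$ and $g=G(x)\prod_{i\ge3}\sin x_i$. The variables separate in \eqref{Kdef}, so $K_g$ is $2^{d-2}$ times the planar function $K_G$. Lemma~\ref{lem:crit} applies again, with $\lambda+d-2$ in place of $\lambda$.
\end{proof}

\subsection{Isolating one pair of zeros}

\begin{lem}\label{lem:onto}
Suppose that $D$ has a right edge. For distinct $\xi_1,\dots,\xi_p>0$ and integers $m_j\ge1$, the real-linear map
\[
g\mapsto\big(K_g^{(m)}(i\xi_j)\big)_{j\le p,\ 0\le m<m_j}
\]
is onto $\C^{m_1+\dots+m_p}$.
\end{lem}

\begin{proof}
Suppose not. Since $K_g(\bar s)=\overline{K_g(s)}$, there is a non-zero linear combination $\Lambda$ of values and derivatives at the points $z=\pm i\xi_j-\lambda_1$ such that $\Lambda\cK_g=0$ for all $g$. By \eqref{green}, $\partial_2\Lambda\psi_z=0$ on the face $\{x_2=0,\ x_1>0\}$ near the edge. Hence $\partial_1\partial_2\Lambda\psi_z=0$ there too.

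Extend $\psi_z$ oddly in $x_1$ and $x_2$. Near the origin, $(z-\Delta)\psi_z=\operatorname{sgn}(x_1)\operatorname{sgn}(x_2)$, so
\[
(z-\Delta)\,\partial_1\partial_2\psi_z=4\,\delta(x_1)\delta(x_2).
\]
Let $r^2=x_1^2+x_2^2$, and let $I_0(\sqrt z\,r)=\sum_k(zr^2/4)^k/k!^2$ be the modified Bessel function. In the plane, $z-\Delta$ has a fundamental solution equal to $-\frac1{2\pi}I_0(\sqrt z\,r)\log r$ plus an entire function of $zr^2$. By interior regularity,
\[
\partial_1\partial_2\psi_z+\tfrac2\pi I_0(\sqrt z\,r)\log r
\]
is smooth near the origin and holomorphic in $z$.

Apply $\Lambda$ and restrict to the face. We find that $\Lambda[I_0(\sqrt z\,r)]\log r$ is smooth up to $r=0$. All Taylor coefficients of the first factor must then vanish, that is, $\Lambda(z^k)=0$ for all $k$. By Hermite interpolation $\Lambda=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:hopf}]
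Let $D_0$ be the domain of Lemma~\ref{lem:strip}, or the cube if $d$ is large. Translate it so that it is star-shaped with respect to a ball about the origin. Let $g^*>0$ witness its instability.

By Lemma~\ref{lem:zeros}, the set of $a\in[0,1]$ for which $K_{1-a+ag^*}$ has a zero in $\mathbb H$ is closed. It contains $1$, and by \eqref{K1} it does not contain $0$. Let $g_c=1-a+ag^*$ for its least element $a$. By Hurwitz's theorem, $K_{g_c}$ has no zero with $\re s>0$. Its zeros in $\mathbb H$ are thus finitely many points $\pm i\xi_1,\dots,\pm i\xi_p$, with $p\ge1$ and multiplicities $m_j$.

Choose a real subspace $\mathcal G$ on which the map of Lemma~\ref{lem:onto} is bijective. Given points $s_{j,1},\dots,s_{j,m_j}$ near $i\xi_j$, we seek $g\in\mathcal G$ such that the divided differences $K_{g_c+g}[s_{j,1},\dots,s_{j,m}]$ vanish for all $j$ and all $m\le m_j$. This is a square linear system whose coefficients depend smoothly on the points. When $s_{j,m}=i\xi_j$ for all $j,m$, it is invertible and its solution is $g=0$. So for nearby points it has a small solution, depending smoothly on them.

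Take $s_{1,1}=i\xi_1+\epsilon\theta$, and take all the other $s_{j,m}$ equal to $i\xi_j-2\epsilon$. Let $g_\theta=g_c+g$. For small $\epsilon$, $g_\theta>0$ on $\overline{D_0}$. By Lemma~\ref{lem:zeros} and Hurwitz's theorem, the prescribed points and their conjugates are all the zeros near the $\pm i\xi_j$, counted with multiplicity, and there are no other zeros in $\mathbb H$. This gives the two listed properties on $D_0$.

Now approximate $D_0$ from inside by domains with smooth radial functions. If $D_0$ is the cube, choose them convex with positive principal curvatures. By Lemma~\ref{lem:zeros}, Hurwitz's theorem and the compactness of $[-1,1]$, both properties persist for a close enough approximation. A dilation makes $\lambda_1=1$, and multiplies all zeros by a positive constant.
\end{proof}

\section{Proof of Theorem~\ref{thm:fail}: failure of the selection principle}\label{sec:fail}

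Fix $D$, $g_\theta$ and $s(\theta)$ as in Proposition~\ref{prop:hopf}, and let $U$ be the principal eigenfunction of $D$ with integral one. Let $\varphi_\theta$ be the function $w_{s(\theta)}$ of \eqref{Kdef} with $g=g_\theta$. It has integral zero and depends continuously on $\theta$.

\subsection{The linear semigroup}

Let $L_\theta w=\Delta w+w$, with domain
\[
\Big\{w\in H^1_0(D)+\C g_\theta:\ \Delta w\in L^2(D),\ \int_D\Delta w=0\Big\}.
\]

\begin{lem}\label{lem:semi}
The operator $L_\theta$ generates an analytic semigroup on $L^2(D)$. It extends to $L^1(D)$ with norm at most $e^t$ and preserves $L^1_0(D)$. For $w\in L^2_0(D)$, $e^{tL_\theta}w$ is a solution of \eqref{lin} with $g=g_\theta$, smooth on $\overline D\times(0,\infty)$.

After restricting and reparametrising the interval of $\theta$, we may assume that $|\re s(\theta)|\le1$ and that the following holds for some $C_0,\gamma>0$. For every $\theta$ and every real $w\in L^1_0(D)$, there is $\zeta\in\C$ with $|\zeta|\le C_0\|w\|_1$ and
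\begin{equation}\label{dich}
\big\|e^{tL_\theta}w-\re\big(\zeta e^{ts(\theta)}\varphi_\theta\big)\big\|_1\le C_0e^{-\gamma t}\,|e^{ts(\theta)}|\,\|w\|_1\qquad(t\ge1).
\end{equation}
\end{lem}

\begin{proof}
Write $w=g_\theta f$. Then $1-L_\theta$ corresponds to the form
\[
\mathfrak a(f,\tilde f)=\int_D\nabla(g_\theta f)\cdot\nabla\overline{\tilde f}\qquad\text{on }\mathcal V=H^1_0(D)+\C\subset L^2(g_\theta\,\dd x).
\]
It is bounded on $\mathcal V$ and satisfies $\re\mathfrak a(f,f)\ge c\|f\|_{H^1}^2-C\|f\|_2^2$, uniformly in $\theta$. So $L_\theta$ has compact resolvent and generates an analytic semigroup \cite[Chapter 1]{Ouh05}. The form and the weight depend continuously on $\theta$, hence so does $e^{tL_\theta}$ in operator norm for $t>0$. Smoothness follows from analyticity and elliptic regularity.

For real $f\in\mathcal V$ we have $f^+\in\mathcal V$ and $\mathfrak a(f^+,f^-)=0$, so the semigroup is positive \cite[Chapter 2]{Ouh05}. Since $\mathfrak a(f,1)=0$, it multiplies integrals by $e^t$. This gives the $L^1$ bound. The coercivity estimate and Nash's inequality $\|f\|_2^{2+4/d}\le C\|f\|_{H^1}^2\|f\|_1^{4/d}$ then give $\|e^{L_\theta}\|_{L^1\to L^2}\le C$.

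Consider the spectrum on $L^2_0(D)$. A number $s\notin(-\infty,0]$ is an eigenvalue exactly when $K_{g_\theta}(s)=0$, and the eigenspace is then spanned by $w_s$. A generalised eigenvector would be $\partial_sw_s$ plus a multiple of $w_s$, and this has integral $K'_{g_\theta}(s)$. So simple zeros are algebraically simple eigenvalues.

Zero is not an eigenvalue. Indeed, suppose that $\Delta w+w=0$ and $w=hg_\theta$ on $\partial D$. Green's formula with $U$ gives $h\int_{\partial D}g_\theta\|\nabla U\|\,\dd S=0$. So $h=0$ and $w$ is a multiple of $U$, and $\int w=0$ forces $w=0$.

Thus, after removing the spectral subspace of $s(\theta)$ and $\overline{s(\theta)}$, the operator $e^{L_\theta}$ has spectral radius less than one on $L^2_0(D)$. By norm continuity and the compactness of $[-1,1]$, this part of the semigroup is $O(e^{-2\gamma t})$ uniformly in $\theta$, for some $\gamma\in(0,1)$. Restrict to a subinterval on which $|\re s|\le\gamma$ and at whose endpoints $\re s$ is negative and positive respectively. Applying the spectral decomposition to $e^{L_\theta}w\in L_0^2(D)$ gives \eqref{dich}.
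\end{proof}

\subsection{The fitness function}

By Hopf's lemma, $x\cdot\nabla U<0$ on $\partial D$. For $x=R(\sigma)\sigma\in\partial D$, set $q_\theta(\sigma)=g_\theta(x)/|x\cdot\nabla U(x)|$. Let $b_\theta$ be a smooth family of compactly supported vector fields with $b_\theta(x)=q_\theta(x/\|x\|)\,x$ near $\partial D$. Then
\begin{equation}\label{bg}
b_\theta\cdot\nabla U=-g_\theta\quad\text{on }\partial D.
\end{equation}
Fix a smooth $\chi:\R\to[-1,1]$ equal to $-1$ on $(-\infty,2]$ and to $1$ on $[3,\infty)$. For small $\eta>0$, let $\theta_\eta(r)=\chi(\log r/\log\eta)$, with $\theta_\eta(0)=1$. Thus
\begin{equation}\label{slow}
\theta_\eta=1\text{ on }[0,\eta^3],\qquad\theta_\eta=-1\text{ on }[\eta^2,\infty),\qquad|r\theta_\eta'(r)|\le C/|\log\eta| .
\end{equation}
For a small fixed $h_0$ and $|h|\le h_0$, define
\[
\Phi_h=\mathrm{id}+h\,b_{\theta_\eta(|h|)},\qquad D_h=\Phi_h(D).
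\]
The domain $D_h$ has radial function $R\,(1+hq_{\theta_\eta(|h|)})$. By \eqref{slow}, this has positive derivative in $h$ when $\eta$ is small. In the convex case, each $D_h$ has positive principal curvatures.

Extend $(D_h)$ to a smooth family, increasing with positive normal speed, which begins with small centred balls and ends with large centred balls. To do so, interpolate the radial functions linearly to a small and to a large constant, and mollify in $h$ near the junctions, reducing $h_0$ slightly. In the convex case, do the same with support functions, which preserves positive curvature.

Let $\Upsilon$ be a smooth function which has these domains as sublevel sets, satisfies $x\cdot\nabla\Upsilon>0$ for $x\ne0$, and equals $\|x\|^2$ near $0$ and near infinity. Put
\[
\F_\eta=-e^{M\Upsilon},\qquad M>0 .
\]
This fitness is smooth and single-peaked, with the origin as its only critical point. The set in \eqref{DU} is our domain $D$. In the convex case, $\nabla^2\Upsilon$ is positive definite on $(\nabla\Upsilon)^\perp$. By compactness, $\nabla^2\Upsilon+M\,\nabla\Upsilon\otimes\nabla\Upsilon$ is positive definite everywhere for large $M$. Then $\F_\eta$ has negative definite Hessian.

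We shall prove Theorem~\ref{thm:fail} for $\F_\eta$ with $\eta$ small.

\subsection{Linearisation near the steady state}

\begin{lem}\label{lem:lin}
Let $\eta_n\to0$ and $a_n\to0$ be positive, with $\theta_{\eta_n}(a_n)\to\theta$. Let $u^n$ be a solution for the fitness $\F_{\eta_n}$, and let $w^n_t=(u^n_t-U)/a_n$.
\begin{enumerate}
\item[(a)] If $w^n_0\to w_0\in L^1_0(D)$ in $L^1(\R^d)$, then $w^n_t\to e^{tL_\theta}w_0$ in $L^1(\R^d)$ for each $t$.
\item[(b)] If $\|w^n_0\|_1$ is bounded, then for some $t_1\in(0,1)$ a subsequence of $w^n_{t_1}$ converges in $L^1(\R^d)$ to an element of $L^1_0(D)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) First suppose that $w_0\in e^{\epsilon L_\theta}L^2_0(D)$ for some $\epsilon>0$. Then $w=e^{tL_\theta}w_0$ is smooth on $\overline D\times[0,T]$, with boundary values $h(t)g_\theta$. By \eqref{bg}, $\hat w=w+h\,b_\theta\cdot\nabla U$ vanishes on $\partial D$. By Hopf's lemma, $U+a_n\hat w>0$ in $D$ for large $n$. Let $\Phi=\Phi_{a_nh(t)}$, built with $\eta=\eta_n$, and define
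\[
v(\cdot,t)=(U+a_n\hat w)\circ\Phi^{-1}\ \text{ on }D_{a_nh(t)},\qquad v=0\ \text{ elsewhere}.
\]
This function is continuous, and at each time it is positive exactly on a superlevel set of $\F_{\eta_n}$.

By \eqref{slow}, $\theta_{\eta_n}(a_nr)\to\theta$ for every $r>0$. So $(\Phi-\mathrm{id})/a_n\to hb_\theta$ in $C^2$, uniformly in $t$. The time derivative of this expression is bounded and converges to $h'b_\theta$ for a.e.\ $t$. Here we use \eqref{slow} again, and the fact that $h'=0$ a.e.\ on $\{h=0\}$.

The chain rule and $\Delta U=-U$ now give, with errors in $L^1(D\times(0,T))$,
\begin{align*}
(\partial_tv)\circ\Phi&=a_n\big(\partial_t\hat w-h'b_\theta\cdot\nabla U\big)+o(a_n)=a_n\partial_tw+o(a_n),\\
(\Delta v+v)\circ\Phi&=a_n(\Delta+1)\big(\hat w-hb_\theta\cdot\nabla U\big)+o(a_n)=a_n(\Delta+1)w+o(a_n).
\end{align*}
Also $\|v_t-U-a_nw_t\|_1=o(a_n)$, uniformly in $t$. Since $\int w_t=0$, the mass $m(t)$ of $v_t$ satisfies $m=1+o(a_n)$ and $\int_0^T|m'|=o(a_n)$.

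So $\tilde u=v/m$ solves $\partial_t\tilde u=\Delta\tilde u+\tilde u+f$ in its moving domain, with $\int_0^T\|f_t\|_1\,\dd t=o(a_n)$. Its outward flux is a positive measure on $\partial D_{a_nh(t)}$. As $\int\tilde u_t=1$, this flux has mass $1+\int f_t$. Normalise it to a probability measure $\tilde\beta_t$. Then $\tilde u$ is as in the second part of Proposition~\ref{prop:kato}, with $\|\mathsf e_t\|_1\le2\|f_t\|_1$. Taking $\psi=1$ there gives $\|u^n_t-\tilde u_t\|_1=o(a_n)$, as required.

Such $w_0$ are dense in $L^1_0(D)$. The general case follows from \eqref{lip} and the $L^1$ bound in Lemma~\ref{lem:semi}.

(b) By \eqref{lip}, $\|w^n_t\|_1\le C$ for $t\le1$. Let $\varsigma$ be a smooth function, constant outside a compact set, which equals $h$ on $(\mathrm{id}+hb_{-1})(\partial D)$ for $|h|\le h_0$. Choose it less than $-h_0$ further inside and greater than $h_0$ further outside. Fix $\rho\in(0,h_0)$. For large $n$, the sets $\{\varsigma<\pm\rho\}$ are superlevel sets of $\F_{\eta_n}$. We consider three regions.

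\emph{Near the boundary.} Let $\psi=C-\rho\log(1+e^{-\varsigma/\rho})$, with $C$ independent of $\rho$ and large enough that $\psi\ge0$. This function is constant on $\partial D$, smaller inside and larger outside. By Lemma~\ref{lem:bdry}(a), it satisfies \eqref{psi} for the pair $(u^n,U)$. Moreover $\Delta\psi+\psi\le C'-c\rho^{-1}\one_{\{|\varsigma|\le\rho\}}$. So \eqref{kato} yields
\[
\int_0^1\!\!\int_{|\varsigma|\le\rho}|w^n|\le C\rho .
\]

\emph{Outside.} Take $0\le f\in C^2_b$ with $f=0$ on $\{\varsigma\le\rho/2\}$ and $f=1$ on $\{\varsigma\ge\rho\}$. By \eqref{weak}, $\int_0^1\beta^n_t(f)\,\dd t\le C_\rho a_n$. By Lemma~\ref{lem:bdry}(a), $\beta^n_t(f)=1$ at a.e.\ time at which $u^n_t$ charges $\{\varsigma>\rho\}$. These times therefore have measure at most $C_\rho a_n$, and
\[
\int_0^1\!\!\int_{\varsigma>\rho}|w^n|\le C_\rho a_n .
\]

\emph{Inside.} For large $n$, $u^n_t$ charges $\{\varsigma>-\rho\}$ for all $t\le1$, because $U$ does. So $w^n$ solves $\partial_tw=\Delta w+w$ in $\{\varsigma<-\rho\}\times(0,1)$. By interior estimates, it is precompact on compact subsets.

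Since $\rho$ is arbitrary, $(w^n)$ is precompact in $L^1(\R^d\times(0,1))$, and its limit points vanish outside $D$. A subsequence then converges in $L^1(\R^d)$ at a.e.\ time, and the limits have integral zero.
\end{proof}

\subsection{A trapping region}

Let $C_1=e^2C_0$, and fix $T\ge2$ with $C_1e^{-\gamma(T-1)}\le\frac18$. Then fix $\kappa\in(0,1/(4C_1))$ so small that
\begin{equation}\label{kappa}
(1+2C_1\kappa)|e^{Ts(-1)}|<1<(1-2C_1\kappa)|e^{Ts(1)}|,\qquad2\kappa\le\min_{\theta,\,|z|=1}\|\re(z\varphi_\theta)\|_1 .
\end{equation}
The minimum is positive because $s(\theta)$ is not real. For $z\in\C\setminus\{0\}$, let
\[
\mathcal U(z,\kappa)=\Big\{u\in\cP\cap L^1:\ \big\|u-U-\re\big(z\varphi_{\theta_\eta(|z|)}\big)\big\|_1<\kappa|z|\Big\}.
\]

\begin{lem}\label{lem:step}
For $\eta$ small enough, the flow for $\F_\eta$ has the following property. If $0<|z|\le\eta$ and $u\in\mathcal U(z,\kappa)$, then $S_Tu\in\mathcal U(z',\kappa/2)$ for some $z'$ with
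\[
\big|z'e^{-Ts(\theta_\eta(|z|))}-z\big|\le2C_1\kappa|z| .
\]
\end{lem}

\begin{proof}
Otherwise there are counterexamples $(\eta_n,z_n,u_0^n)$ with $\eta_n\to0$. Let $a_n=|z_n|$. We may assume that $z_n/a_n\to z$ and $\theta_{\eta_n}(a_n)\to\theta$. Write $s=s(\theta)$, and use the notation of Lemma~\ref{lem:lin}.

The proof of Lemma~\ref{lem:lin}(a) provides $\tilde u^n_0\in\cP$ with $(\tilde u^n_0-U)/a_n\to\re(z\varphi_\theta)$. We have $\|u^n_0-\tilde u^n_0\|_1\le(\kappa+o(1))a_n$. Apply part (a) to $\tilde u_0^n$ and part (b) to $u_0^n$, and use \eqref{lip}. Along a subsequence,
\[
w^n_{t_1}\to\re(ze^{st_1}\varphi_\theta)+r,\qquad r\in L^1_0(D),\quad\|r\|_1\le e\kappa .
\]
Now apply part (a) from time $t_1$, and apply \eqref{dich} to $r$. We get $w^n_T\to\re(z^*\varphi_\theta)+r^*$, where
\[
|z^*e^{-sT}-z|\le C_1\kappa,\qquad\|r^*\|_1\le C_1e^{-\gamma(T-1)}|e^{sT}|\kappa\le\tfrac14\kappa|z^*| .
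\]
By \eqref{slow}, $\theta_{\eta_n}(a_n|z^*|)\to\theta$. So $z'=a_nz^*$ satisfies the conclusion for large $n$, a contradiction.
\end{proof}

Fix such an $\eta$, with $\eta<1/A$ where $A=2e^T$. In Lemma~\ref{lem:step}, the ratio $|z'|/|z|$ always lies in $[1/A,A]$. By \eqref{slow} and \eqref{kappa}, it is less than one when $|z|\ge\eta^2$, and it exceeds a constant greater than one when $|z|\le\eta^3$. Hence the step $z\mapsto z'$ preserves the annulus $\eta^4\le|z|\le\eta$, and any smaller non-zero $z$ eventually enters it. Let
\[
\mathcal O=\bigcup_{\eta^4\le|z|\le\eta}\mathcal U(z,\kappa).
\]
This set is open in $\cP\cap L^1$ for the $L^1$ norm. By \eqref{kappa}, it is at positive distance from $U$. It contains the $L^1$ closure of $S_T\mathcal O$, because of the factor $\kappa/2$ in the lemma. Moreover,
\begin{equation}\label{enter}
u\in\mathcal U(z,\kappa),\ 0<|z|\le\eta\quad\Longrightarrow\quad S_{kT}u\in\mathcal O\text{ for all large }k .
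\end{equation}
We may also assume that $\eta$ is so small that every $u\in\mathcal O$ gives mass at least $\frac34$ to $\overline D$.

To apply this to empirical measures, we pass to the vague topology. Let $\overline{\mathcal O}$ be the closure of $\mathcal O$ in $\overline\cP$, and define
\[
\mathcal W=\{\mu\in\overline\cP:\mu(\R^d)>\tfrac12,\ S_T\mu\in\mathcal O\},\qquad\mathcal C=S_T\overline{\mathcal O}.
\]
By Proposition~\ref{prop:unif}, $\mathcal W$ is open, $U\notin\overline{\mathcal W}$, and $\mathcal C$ is compact and lies in the $L^1$ closure of $S_T\mathcal O$. Therefore
\begin{equation}\label{trap}
S_{2T}\mathcal W\subset\mathcal C\subset\mathcal O\subset\mathcal W .
\end{equation}

\subsection{Entrance and exit costs, and conclusion}\label{sec:costs}

The compact set $\mathcal C$ is at positive distance from the complement of $\mathcal W$. By \eqref{trap} and \eqref{unif}, there is $c_*>0$ such that for large $N$ and all $k\ge1$,
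\begin{equation}\label{exit}
\mu\uN_0\in\mathcal W\quad\Longrightarrow\quad\P\big(\mu\uN_{2kT}\notin\mathcal W\big)\le ke^{-c_*N}.
\end{equation}
Entering $\mathcal W$ from near $U$ is much cheaper.

\begin{lem}\label{lem:entr}
The set $\mathcal W\cap\cP$ is non-empty. For every $\epsilon>0$ there are $k\ge1$ and a neighbourhood $\mathcal N$ of $U$, disjoint from $\mathcal W$, such that for large $N$,
\[
\mu\uN_0\in\mathcal N\quad\Longrightarrow\quad\P\big(\mu\uN_{2kT}\in\mathcal W\big)\ge e^{-\epsilon N}.
\]
\end{lem}

\begin{proof}
The functions $\dv(Ub)$, with $b\in C_c^\infty(D;\R^d)$, are dense in $L^1_0(D)$. Indeed, a bounded function which annihilates them all is constant on $D$. Choose $b$ with $\|\dv(Ub)+\re\varphi_1\|_1<\kappa/2$. For small $a>0$, let
\[
\delta=a^{3/2},\qquad\nu=P_\delta\big[(\mathrm{id}+ab)_\#U\big],
\]
where $\#$ denotes push-forward. Since $\Delta U$ is a finite measure, $\|P_\delta U-U\|_1=O(\delta)$. So $\nu=U-a\dv(Ub)+o(a)$ in $L^1$, and $\nu\in\mathcal U(a,\kappa)$ for small $a$. By \eqref{enter}, $S_{2(k-1)T}\nu\in\mathcal W$ for some $k=k(a)\ge2$.

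By Proposition~\ref{prop:unif}, $\nu$ has a neighbourhood $\mathcal N_2$ from which the empirical measure lies in $\mathcal W$ at time $2(k-1)T$ with probability at least $\frac12$, for large $N$.

Let $\mathbb Q$ be the law on $[0,\delta]$ under which no branching occurs and particle $i$ has constant drift $ab(X\uN_i(0))/\delta$. By Girsanov's theorem, its relative entropy with respect to the $N$-BBM is
\[
\mathcal H\le N\Big(\delta+\frac{a^2\|b\|_\infty^2}{4\delta}\Big)\le C\sqrt a\,N .
\]
Under $\mathbb Q$ the particles are independent, and $\mu\uN_\delta$ has mean $P_\delta[(\mathrm{id}+ab)_\#\mu\uN_0]$. So $U$ has a neighbourhood $\mathcal N_1$ from which $\mathbb Q(\mu\uN_\delta\in\mathcal N_2)\ge\frac12$ for large $N$. The entropy inequality $\mathbb Q(E)\log(1/\P(E))\le\mathcal H+\log2$ then gives
\[
\P(\mu\uN_\delta\in\mathcal N_2)\ge\tfrac14e^{-2C\sqrt aN}.
\]

Finally, $U$ is a steady state. So it has a neighbourhood $\mathcal N$, disjoint from $\mathcal W$, from which $\mu\uN_{2T-\delta}\in\mathcal N_1$ with probability at least $\frac12$. By the Markov property, the probability in the statement is at least $\frac1{16}e^{-2C\sqrt aN}$. It suffices to choose $a$ with $2C\sqrt a<\epsilon$.
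\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fail}]
(i) A steady state has a constant level $\ell$, which is finite by Lemma~\ref{lem:bdry}(a). Its density is a positive solution of $-\Delta u=u$ in the smooth connected domain $\{\F>\ell\}$. It vanishes continuously on the boundary by Lemma~\ref{lem:bdry}(b). So this domain has principal eigenvalue $1$, which gives $\ell=\ell_\infty$ and $u=U$.

(ii) Let $\mu\in\mathcal W\cap\cP$. By \eqref{trap}, $S_{2kT}\mu\in\mathcal C$ for all $k\ge1$. A limit of $S_t\mu$ would be a steady state in $\mathcal C$, and there is none. If $\ell_t-\ell_\infty$ were eventually non-positive, or eventually non-negative, then one of the inequalities \eqref{sandwich} would pass to the limit set $\omega$. Lemma~\ref{lem:omega} would then give $S_t\mu\to U$, a contradiction.

(iii) Take $k$ and $\mathcal N$ from Lemma~\ref{lem:entr} with $\epsilon=c_*/2$, and start the process from $\pi\uN$. By stationarity,
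\[
\P\big(\mu\uN_0\notin\mathcal W,\ \mu\uN_{2kT}\in\mathcal W\big)=\P\big(\mu\uN_0\in\mathcal W,\ \mu\uN_{2kT}\notin\mathcal W\big).
\]
The left side is at least $\Pi\uN(\mathcal N)e^{-c_*N/2}$. By \eqref{exit}, the right side is at most $ke^{-c_*N}$. Hence, for large $N$,
\[
\Pi\uN(\mathcal N)\le ke^{-c_*N/2}\le e^{-c_*N/3}.
\]
If a subsequence of $\Pi\uN$ converged to a point mass $\delta_\mu$, then $\mu$ would be a steady state by Theorem~\ref{thm:inv}. By (i) we would have $\mu=U$, contradicting the last bound.
\end{proof}

\end{document}
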